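# Sharp degree-product and minimum-degree thresholds for spanning trees without small degree stems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $[2,k]$-ST is a spanning tree with no vertex of degree $2,\dots,k$. Furuya and Tsuchiya proved that a connected graph of order $n\ge k+2$ has one if $d(u)d(v)\ge p_kn$ for all non-adjacent $u,v$, where $p_2\approx 92.3$ and $p_k\sim4k^3$. We determine the optimal coefficient for large $n$. It is $k-\frac12$ for $k\le4$, where we also find the exact threshold. For $k\ge5$ it is a hypergraph covering constant $\gamma_k\sim k\ln k$. We also show that the minimum-degree threshold is $(1+o(1))\sqrt{\gamma_kn}$ for every $k$. For homeomorphically irreducible spanning trees it is $(1+o(1))\sqrt n$.

## 1. Introduction

Graphs are finite and simple, and $k\ge2$ throughout. A $[2,2]$-ST is called a HIST. Let $\pi_2(G)$ and $\sigma_2(G)$ be the minima of $d(u)d(v)$ and $d(u)+d(v)$ over distinct non-adjacent vertices; both are $\infty$ if $G$ is complete. Write $x^+=\max\{x,0\}$ and $h_i=1+\frac12+\dots+\frac1i$. Closed neighbourhoods are denoted by $N[\cdot]$.

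For $n\ge k+2$, consider the connected graphs of order $n$ with no $[2,k]$-ST. Let $f_k(n)$ be the largest value of $\delta(G)$ among them, and $g_k(n)$ the largest value of $\pi_2(G)$.

### Previous results

Albertson, Berman, Hutchinson and Thomassen [1] proved $f_2(n)<4\sqrt{2n}$. The best upper bound I know of is due to Furuya, Saito and Tsuchiya [2]:
$$f_k(n)<c_k\sqrt n,\qquad c_k^2=k(k-1)(k+2\sqrt{2k}+2).$$
They also showed that the coefficient cannot be smaller than $\sqrt{k-1}$; see [4] for $k=2$. (The quotation of their example in the arXiv version of [3] omits a factor $\frac12$.)

Furuya and Tsuchiya [3] proved
$$g_k(n)<p_kn,\qquad p_k=\tfrac14\Big(3c_k+\sqrt{c_k^2+4(k+1)^2}\Big)^2,$$
and left open whether the coefficient is best possible. They also showed that, for large $n$, the condition $\sigma_2\ge(n+2k-2)/2$ forces a $[2,k]$-ST unless some cutset consists of vertices of degrees $2,\dots,k$. Later work of Li, Dong and Liu [7] and Li [6] treats the condition $|N(u)\cup N(v)|\ge(n-2)/2$.

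### New results

Let $\mathcal H$ be a finite hypergraph in which every vertex lies in an edge. An *admissible partition* is a partition of its vertex set in which each part is contained in an edge. Let $\kappa_k(\mathcal H)$ be the minimum of $\sum_P(k-|P|)^+$ over admissible partitions, where the sum is over the parts.

A *fractional cover* is a non-negative weighting of the edges such that the edges at each vertex have total weight at least $1$. Let $\rho^*(\mathcal H)$ be the minimum total weight of a fractional cover. Define
$$\gamma_k=\sup_{\mathcal H\text{ non-empty}}\frac{\kappa_k(\mathcal H)}{\rho^*(\mathcal H)}.$$

**Theorem 1.** If $k\in\{2,3,4\}$ and $n$ is sufficiently large, then
$$g_k(n)=(2k-1)\left\lfloor\frac{n-2k-1}{2}\right\rfloor .$$
For every fixed $k\ge5$, $g_k(n)=(\gamma_k+o(1))n$.

**Theorem 2.** For every fixed $k\ge2$, $f_k(n)=(1+o(1))\sqrt{\gamma_kn}$.

**Theorem 3.** We have $\gamma_2=1$, $\gamma_3=2$ and $\gamma_4=10/3$. For every $k$,
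$$\max\{k-1,\ (4k-6)/3\}\le\gamma_k\le k(h_k-1)<k\ln k,$$
and $\gamma_k\sim k\ln k$ as $k\to\infty$.

I do not have a closed form for $\gamma_k$ when $k\ge5$. Theorems 1 and 2 concern large $n$, but the next theorem improves the bounds of [2] and [3] at every order.

**Theorem 4.** Let $q_k=4kh_{2k}-2$. Every connected graph of order $n\ge k+2$ with $\pi_2\ge q_kn$ has a $[2,k]$-ST. In particular, $\delta\ge\sqrt{q_kn}$ suffices.

Here $q_2=44/3<16=c_2^2$, and $q_k<4k^2<c_k^2$ for $k\ge3$. Moreover $p_k>4c_k^2$. The table compares the coefficients of $n$.

| | $k=2$ | $k=3$ | $k=4$ | $k\to\infty$ |
|---|---|---|---|---|
| $\pi_2$, bound in [3] | 92.3 | 292.9 | 649.5 | $\sim4k^3$ |
| $\pi_2$, optimal | $3/2$ | $5/2$ | $7/2$ | $\sim k\ln k$ |
| $\delta^2$, bound in [2] | 16 | 59.4 | 139.9 | $\sim k^3$ |
| $\delta^2$, optimal | $1$ | $2$ | $10/3$ | $\sim k\ln k$ |

We also find the exact degree-sum and degree-product thresholds for each fixed minimum degree $d\ge k$. Put
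$$m=m(d)=\max\left\{2,\left\lceil\frac{d-1}{k-1}\right\rceil\right\},\quad j=j(d)=\left\lfloor\frac{mk-d}{m-1}\right\rfloor,\quad s=s(d)=d+1-j.$$

**Theorem 5.** Fix $d\ge k$, let $n$ be sufficiently large, and put $\Lambda=\lfloor(n-s)/m\rfloor-1$. Among connected graphs of order $n$ with minimum degree $d$ and no $[2,k]$-ST, the maximum of $\pi_2$ is $d\Lambda$ and the maximum of $\sigma_2$ is $d+\Lambda$.

For $k\le d\le2k-1$ we get $d+\Lambda=\lfloor(n+2k-3)/2\rfloor$, in agreement with [3]. For $d\ge2k$ the threshold drops to about $n/m$, with $m\ge3$.

The only external results used are Hall's theorem, Chernoff's bound, the Gallai–Edmonds theorem and the existence of basic optimal solutions of linear programs.

## 2. A bound for all orders

For a tree $T$ put
$$\Phi(T)=\sum_{v:\ d_T(v)\ge2}(2k+1-d_T(v))^+ .$$
Call $v$ *deficient* if $2\le d_T(v)\le k$. The next lemma uses an edge exchange from [2], with a different potential.

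**Lemma 6.** If $G$ has a spanning tree $T$ such that $d_G(x)>\Phi(T)$ for every deficient vertex $x$, then $G$ has a $[2,k]$-ST.

*Proof.* Root $T$ at a deficient vertex $x$. Each vertex of degree between $2$ and $k+1$ has at most $k$ children and contributes at least $k$ to $\Phi(T)$. These vertices therefore have at most $\Phi(T)$ children in total. Hence some $v\in N_G(x)$ has a parent $w$ with $d_T(w)\ge k+2$.

Replace $vw$ by $vx$. The result is a spanning tree, $\Phi$ does not increase, and no new vertex becomes deficient. The sum of $k+1-d_T(y)$ over deficient vertices $y$ decreases. Repeat until no deficient vertex remains. ∎

To find a tree with small $\Phi$, we combine greedy tree growth, as in [5], with the charging argument for greedy covers [8].

**Lemma 7.** Let $G$ have order $n$, let $T_0$ be a subtree with at least one edge, and let $S\subseteq V(T_0)$. Suppose that $T_0$ meets every component of $G-S$. Let $D\ge4k$, and suppose that all but at most $b$ vertices outside $T_0$ have degree at least $D$ in $G-S$. Then $T_0$ extends, using only edges of $G-S$, to a spanning tree $T$ with
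$$\Phi(T)<\Phi(T_0)+q_kn/D+2kb.$$

*Proof.* Start with $T=T_0$. While $T$ is not spanning, perform one of the following steps.

1. If some $y\notin V(T)$ has a neighbour $x\in V(T)\setminus S$ and at least $D/2$ neighbours outside $T$, add $xy$ and the edges from $y$ to all its neighbours outside $T$.
2. Otherwise choose $x\in V(T)\setminus S$ with the largest number $i\ge1$ of neighbours outside $T$, and join all of them to $x$.

There are fewer than $2n/D$ steps of type 1, and each raises $\Phi$ by at most $2k-1$. A step of type 2 raises $\Phi$ by at most $(2k-i)^+$. The steps of type 2 that add an exceptional vertex thus contribute at most $2kb$.

In any other step of type 2, each new vertex $z$ has more than $D/2$ neighbours in $V(T)\setminus S$ before the step. Let $z$ charge $\frac2D(2k/i-1)^+$ to each of them. These charges cover the increase of $\Phi$.

Fix a vertex $a$, and list the vertices that charge it in order of addition. At the start of the step adding the $\ell$-th from last, $a$ was in $V(T)\setminus S$ and had at least $\ell$ neighbours outside $T$. So $i\ge\ell$ in that step, and the total charge on $a$ is at most
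$$\frac2D\sum_{\ell=1}^{2k}\Big(\frac{2k}\ell-1\Big)=\frac{4k(h_{2k}-1)}D.$$
The result follows because $2(2k-1)+4k(h_{2k}-1)=q_k$. ∎

*Proof of Theorem 4.* If $G$ is complete, take a star. Otherwise let $u$ have minimum degree $\delta$, and put $D=\pi_2/\delta$. All vertices outside $N[u]$ have degree at least $D$, and $\delta\le D<n$. Hence $D\ge\delta>q_k\ge4k$.

The full star at $u$ has $\Phi=0$. Lemma 7 with $S=\emptyset$ and $b=0$ extends it to a spanning tree with $\Phi<q_kn/D\le\delta$. Apply Lemma 6. ∎

## 3. The constant $\gamma_k$

This section proves Theorem 3.

**General bounds.** A single vertex gives $\gamma_k\ge k-1$. The graph $K_3$ has $\kappa_k=2k-3$ and $\rho^*=3/2$, which gives $\gamma_k\ge(4k-6)/3$.

For the upper bound, repeatedly take as a part a largest set of remaining vertices contained in an edge. If it has size $i$, give each of its vertices the price $(k/i-1)^+$. The prices sum to at least $\kappa_k$. In any edge, the $\ell$-th from last vertex to be taken lies in a part of size at least $\ell$. So the prices in an edge sum to at most $k(h_k-1)$. Summing against an optimal fractional cover gives $\kappa_k\le k(h_k-1)\rho^*$. In particular $\gamma_2=1$.

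**Large $k$.** Fix $0<p<1$. Take $k$ vertices and $k$ random edges, putting each vertex in each edge independently with probability $p$. With probability tending to $1$, every vertex lies in at least $(1-p)pk$ edges, and then $\rho^*\le1/((1-p)p)$.

Let $t=\lfloor(1-p)\ln k/\ln\frac1{1-p}\rfloor$, so that $(1-p)^t\ge k^{p-1}$. The probability that some $t$ edges cover all vertices is at most $k^te^{-k^p}=o(1)$. If no $t$ edges do, every admissible partition has at least $t+1$ parts, so $\kappa_k\ge k(t+1)-k=kt$. As $\ln\frac1{1-p}\le\frac p{1-p}$, we obtain $\liminf\gamma_k/(k\ln k)\ge(1-p)^3$. Now let $p\to0$.

**The cases $k=3,4$.** Suppose that $\kappa_k(\mathcal H)>\frac{4k-6}3\rho^*(\mathcal H)$, with the vertex set $Z$ of $\mathcal H$ of minimum size $N$. We may assume that every non-empty subset of an edge is an edge. Deleting the vertices of an edge of size at least $k$ does not decrease $\kappa_k$ or increase $\rho^*$. Hence all edges have size at most $k-1\le3$. Therefore $\kappa_k=k\rho-N$, where $\rho$ is the minimum number of parts in an admissible partition.

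*Claim: $\rho\le(N+1)/2$.* Take an admissible partition with $\rho$ parts and, subject to this, the fewest triples. Let $J$ be the graph of all two-element edges on the vertices outside these triples. The pairs of the partition form a maximum matching of $J$, and every maximum matching of $J$ gives another such partition. If $J$ has a perfect matching, then $\rho\le N/2$. Assume it does not.

Let $Z_1,\dots,Z_c$ be the components induced in $J$ by the vertices missed by some maximum matching. Let $A$ be the set of other vertices of $J$ adjacent to them. The Gallai–Edmonds theorem [9, Theorem 3.2.1] says that every maximum matching consists of:

- a matching covering all but one vertex inside each $Z_i$;
- a matching of $A$ into distinct sets $Z_i$;
- a perfect matching of $J-(A\cup Z_1\cup\dots\cup Z_c)$.

No $v\in Z_i$ forms an edge with a vertex $a$ of a part $\{a,a',a''\}$. Otherwise we could choose a maximum matching missing $v$ and replace $\{v\},\{a,a',a''\}$ by $\{v,a\},\{a',a''\}$. Thus, with $Z_0=Z\setminus(A\cup Z_1\cup\dots\cup Z_c)$, no edge meets two of $Z_0,\dots,Z_c$. It follows that $\rho^*(\mathcal H)\ge\sum_{i\ge0}\rho^*(\mathcal H[Z_i])$.

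Each $Z_i$ is a union of parts in some minimum partition: for $i\ge1$, use a maximum matching missing a vertex of $Z_i$. Hence $\rho(\mathcal H[Z_i])=(|Z_i|+1)/2$ for $i\ge1$, and counting parts gives $\rho(\mathcal H)=\sum_{i\ge0}\rho(\mathcal H[Z_i])$. So $\kappa_k(\mathcal H)\le\sum_{i\ge0}\kappa_k(\mathcal H[Z_i])$. The minimality of $N$ forces $Z=Z_1$, which proves the claim.

Let $k=3$. If $N\ge3$, then $\kappa_3\le(N+3)/2\le N\le2\rho^*$. If $N\le2$, then $\rho=1$ and $\kappa_3\le2\le2\rho^*$. Both are contradictions.

Let $k=4$, and write $w=\rho^*$. If $\rho\le N/2$, then $\kappa_4\le N\le3w$. So $N$ is odd, $\rho=(N+1)/2$, $\kappa_4=N+2$, and
$$w<0.3(N+2).\tag{1}$$
This excludes $N=1$. It also excludes $N=3$, where there is no triple and so $w\ge3/2$.

Since subsets of edges are edges, we may require an optimal fractional cover $x$ to cover each vertex exactly once. Take a basic optimal solution of this linear program, so that at most $N$ edges have positive weight. If $w_i$ is the total weight on edges of size $i$, then $w_1+2w_2+3w_3=N$.

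Suppose $N=5$. As $\rho=3$, the complement of any triple $e\in\mathcal H$ is a pair that is not an edge. Hence $x_e\le w-2<0.1$, and $\mathcal H$ has at most $7$ triples. This gives $5\le2w+w_3<4.9$, a contradiction.

Suppose $N\ge7$. For any edge $e$, minimality applied to $\mathcal H[Z\setminus e]$ gives
$$\tfrac{10}3w<\kappa_4(\mathcal H)\le4-|e|+\tfrac{10}3(w-x_e).$$
So $x_e/(0.3(4-|e|))<1$. Summing over the edges of positive weight gives
$$\tfrac{10}9w_1+\tfrac53w_2+\tfrac{10}3w_3\le N=w_1+2w_2+3w_3 .$$
Thus $w_3\le w_2$, and so $N\le2.5w$. With (1) this gives $N<6$, a contradiction. ∎

## 4. Small minimum degree

As in [3], we remove the clique formed by the vertices of low degree. Put $\varepsilon_k=1/(8q_k+12k)$. For $d=k$ we have $m=2$ and $s=1$. For $d\ge k+1$ we have
$$(k-1)(m-1)+2\le d\le(k-1)m+1,\qquad1\le j\le k-1.\tag{2}$$

**Lemma 8.** Let $G$ be a connected graph of order $n$ with no $[2,k]$-ST. Suppose that $\pi_2\ge n/2$ and $k\le\delta\le\varepsilon_k\sqrt n$. Let $S=\{v:d(v)<\sqrt{n/2}\}$, and let $r$ be the number of components of $G-S$. Then:

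(i) $S$ is a clique containing the vertices of degree $\delta$, and every component of $G-S$ has more than $\pi_2/\delta-\delta$ vertices;

(ii) $r\ge m(\delta)$, and if $r=m(\delta)$ then $|S|\ge s(\delta)$.

*Proof.* Let $d(u)=\delta$. The hypotheses show that $S$ is a clique containing $u$, so $S\subseteq N[u]$. Every vertex outside $N[u]$ has degree at least
$$D:=\pi_2/\delta-\delta\ge n/(4\delta)\ge4k$$
in $G-S$. A vertex outside $S$ has degree greater than $\delta+1$, so it has a neighbour outside $N[u]$. This proves (i).

We next observe:

$(*)$ *There is no subtree $T_0$ that contains $S$, meets every component of $G-S$, and has no deficient vertex.*

Indeed, such a tree has all its non-leaves of degree at least $k+1$. Lemma 7, with $b=\delta$, extends it to a spanning tree $T$ with no deficient vertex in $S$. We only use $(*)$, and only claim it, for trees whose non-leaves all lie in $S$. For these, $\Phi(T_0)\le k(\delta+1)$, and so
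$$\Phi(T)<k(\delta+1)+4q_k\delta+2k\delta\le\sqrt n/2 .$$
Lemma 6 then gives a $[2,k]$-ST, a contradiction.

*Case $\delta=k$.* We must exclude $r=1$, so suppose $G-S$ is connected. If some vertex of $S$ has no neighbour outside $S$, then $|S|=k+1$. Take an edge $xy$ with $x\in S$ and $y\notin S$. The star on $S\cup\{y\}$ centred at $x$ contradicts $(*)$.

Otherwise apply Lemma 7 to the graph $G-S$, starting from one edge and with empty deleted set. Then attach each vertex of $S$ as a leaf. The resulting tree has $\Phi<4q_k\delta+2k\delta+2k(\delta+1)\le\sqrt n/2$, so Lemma 6 again gives a contradiction.

*Case $\delta\ge k+1$.* Choose a minimal $X\subseteq S$ such that every component of $G-S$ has a neighbour in $X$, and put $t=|X|$. A *private neighbour* of $x\in X$ is a vertex outside $S$ whose only neighbour in $X$ is $x$. We claim:
$$\text{if }1\le i\le k\text{ and each }x\in X\text{ has at least }i\text{ private neighbours, then }\delta\le t(k-i)+i.\tag{3}$$

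Suppose not. Take a path on $X$ and attach $i$ private neighbours to each of its vertices. If $i=k$ and $t\ge2$, all vertices of $X$ already have degree at least $k+1$. Otherwise they need $t(k-1-i)+2$ further leaves in total. Each $x\in X$ has at least
$$\delta-(t-1)-i\ge t(k-1-i)+2$$
neighbours outside this tree, so these leaves can be chosen greedily. Finally, attach to $X$ the remaining vertices of $S$ and one vertex from each component not yet met. The resulting tree contradicts $(*)$, which proves (3).

By minimality, each $x\in X$ is the only vertex of $X$ adjacent to some component. So $t\le r$, and (3) with $i=1$ together with (2) gives $t\ge m$.

If $r=m$, then $t=r$, so each component is adjacent to exactly one vertex of $X$. If also $|S|\le s-1=\delta-j$, then every $x\in X$ has at least $j+1$ private neighbours. Now (3) gives $(j+1)(m-1)\le mk-\delta$, contrary to the definition of $j$. ∎

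*Proof of Theorem 5.* Suppose that $G$ is connected, has no $[2,k]$-ST, and satisfies $\delta=d$ and $\pi_2>d\Lambda$. Since $m\le d$, Lemma 8 applies for large $n$.

By (ii), a smallest component of $G-S$ has at most $\Lambda+1$ vertices. By (i), it has $\Omega(n)$ vertices, whereas $S$ has only $O(\sqrt n)$ neighbours. So this component contains a vertex with no neighbour in $S$, and that vertex has degree at most $\Lambda$. This gives $\pi_2\le d\Lambda$, a contradiction. Since $ab\ge d(a+b-d)$ for $a,b\ge d$, the bound $\pi_2\le d\Lambda$ also implies $\sigma_2\le d+\Lambda$.

For sharpness, take a clique $S$ of order $s$, and split the other $n-s$ vertices as equally as possible into cliques $Q_1,\dots,Q_m$. For $m=2$, the examples below appear in [3, 6, 7].

If $d=k$, give the single vertex of $S$ exactly $k$ neighbours, meeting both cliques. It is a cut-vertex of degree $k$, so there is no $[2,k]$-ST.

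If $d>k$, join each vertex of $S$ to $j$ vertices of a single $Q_i$, using every $Q_i$. This is possible since (2) gives $s\ge m$. In a spanning tree $T$, each $Q_i$ is adjacent to a non-leaf in $S$. If $T$ were a $[2,k]$-ST, the forest $T[S]$ would thus have $m$ vertices of degree at least $k+1-j$. This forces $s\ge m(k-j)+2$, whereas $j(m-1)\le mk-d$ gives $s\le m(k-j)+1$.

In both cases the vertices of the clique $S$ have degree $d$, and all others have degree at least $\Lambda$. So both bounds are attained. ∎

## 5. Large minimum degree

**Proposition 9.** Fix $k\ge2$ and $\varepsilon>0$, and let $n$ be sufficiently large. Let $G$ be a connected graph of order $n$, and let $u\in V(G)$. Suppose that all vertices outside $N[u]$ have degree at least $D>0$, and that
$$\delta\ge\gamma_kn/D+\varepsilon\sqrt n .$$
Then $G$ has a $[2,k]$-ST.

The proof reserves a sparse random set of prospective leaves. As much of the tree as possible is built from vertices that can take their children from this reserve. What remains is a hypergraph partition problem of cost at most $(1+o(1))\gamma_kn/D$, which the minimum degree can pay for.

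*Proof.* Replacing $D$ by $\max\{D,\delta\}$, we may assume $n/D=O(\sqrt n)$. We use the following standard fact twice.

$(\dagger)$ If a dominating set of a connected graph induces a disconnected subgraph, then two components of that subgraph are joined by a path with at most two inner vertices.

**Step 1: a connected dominating set.** Choose each vertex independently with probability $p=n^{-1/3}$. By Chernoff's bound, we may assume that $(1+o(1))pn$ vertices are chosen and that every $v$ has $(1+o(1))p\,d(v)$ chosen neighbours, uniformly in $v$.

Let $W_0$ consist of $u$ and the chosen vertices. It is a dominating set. Each component of $G[W_0]$ not containing $u$ avoids $N[u]$, so it has at least $(1-o(1))pD$ vertices. Hence $G[W_0]$ has $r\le n/D+o(\sqrt n)$ components.

Choose a smallest set $J$ such that $W=W_0\cup J$ induces a connected graph. By $(\dagger)$ we have $|J|\le2r$, so $|W|\le2n^{2/3}$.

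Every vertex $x$ has at most $r+1$ neighbours in $J$. To see this, take a shortest path in $G[W\cup\{x\}]$ from $x$ to each component of $G[W_0]$. Each path contains at most one neighbour of $x$. Together the paths connect $W_0$ using at most $|J\setminus N(x)|+r+1$ extra vertices, and this number is at least $|J|$.

Since $\gamma_k\ge1$, every vertex therefore has at least $(1-2p)\delta-r-2\ge\varepsilon\sqrt n/2$ neighbours outside $W$.

**Step 2: the reserves.** Assign each vertex outside $W$ to a neighbour in $W$. Let $F_0$ be the set of vertices of $W\setminus\{u\}$ that are assigned at least $n^{0.02}$ vertices.

Let $\alpha=n^{-0.01}$. Independently put each vertex outside $W$ into $R_1$, into $R_2$, or into neither, with probabilities $\alpha$, $\alpha$ and $1-2\alpha$. Write $R=R_1\cup R_2$. By Chernoff's bound we can fix an outcome in which:

- **(R1)** every vertex $v$ has at least $2n^{0.45}$ neighbours in each $R_i$, and at least $(1-3\alpha)d(v)$ neighbours outside $R$;
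- **(R2)** every vertex of $F_0$ is assigned at least $k$ vertices of $R_1$.

As $R\cap W=\emptyset$, deleting any subset of $R$ leaves $G$ connected.

**Step 3: an extremal configuration.** Let $K=\lceil n^{0.4}\rceil$. A *configuration* consists of:

- disjoint vertex sets $F$ and $H$, with $F\cap R=\emptyset$ and $u\in H$;
- pairwise disjoint $k$-element sets $L_v\subseteq N(v)\cap R_1$, one for each $v\in F$.

Write $M=F\cup H$. Let $c$ be the number of components of $G[M]$, and let $z$ be the number of vertices outside $N[M]$. Fix a configuration minimising
$$\Psi=|F|+K|H|+3c+5z.$$
By (R2), the choice $F=F_0$, $H=\{u\}$ gives a configuration, and it has $z\le|W|(1+n^{0.02})$. So the minimum satisfies $\Psi\le n^{0.7}$. In particular $|H|\le n^{0.3}$.

Let $B=\bigcup_{v\in F}L_v$. Call a vertex outside $R\cup M$ *free* if it has at least $n^{0.45}$ neighbours in $R_1\setminus B$. Let $A$ be the set of the other vertices outside $R\cup M$. Let $G'$ be the subgraph induced by $M$ and the free vertices. Then $V(G')$, $A$ and $R\setminus H$ partition $V(G)$.

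Any set of at most $K$ free vertices can be added to $F$, since their sets $L_v$ can be chosen greedily. The minimality of $\Psi$ now gives four properties.

**(a)** *If $v$ is free, then $N[v]\subseteq N[M]$.* Otherwise adding $v$ to $F$ changes $\Psi$ by at most $1+3-5<0$.

**(b)** *For each component $C$ of $G'$, the set $M\cap C$ is a connected dominating set of $C$.* It is dominating by (a). If it were disconnected, then by $(\dagger)$ we could decrease $c$ by adding at most two free vertices to $F$. This changes $\Psi$ by at most $2-3<0$.

**(c)** *Every vertex has fewer than $K$ neighbours outside $N[M]$.* Otherwise adding it to $H$ changes $\Psi$ by at most $K+3-5K<0$.

**(d)** *Every vertex has neighbours in fewer than $K$ components of $G'$.* Suppose $v$ has neighbours $y_1,\dots,y_K$ in distinct components. Then $v\notin V(G')$. Add $v$ to $H$ and the free vertices among the $y_i$ to $F$. By (b), this decreases $c$ by at least $K-1$. So $\Psi$ changes by at most $2K-3(K-1)<0$.

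By (R1), every vertex of $A$ has at least $n^{0.45}$ neighbours in $B$. Also $|B|\le kn^{0.7}$. Thus $\lfloor n^{0.3}\rfloor$ independent uniform samples from $B$ miss the neighbourhood of a given vertex of $A$ with probability at most $\exp(-n^{0.05}/(2k))$. Hence there is a set $H_1\subseteq B$ with $|H_1|\le n^{0.3}$ that contains a neighbour of every vertex of $A$. Put $H^+=H\cup H_1$.

**Step 4: the hypergraph.** A *piece* is either the vertex set of a component of $G'$ that avoids $H$, or a singleton $\{v\}$ with $v\in R\setminus N[M]$. The pieces are disjoint, and by (b) there are at most $c+z$ of them. No piece meets $N[u]$.

If $v$ lies in a piece $C$, then all neighbours of $v$ outside $R$ lie in $C\cup A$. For pieces of the second kind this follows from (a). Hence (R1) gives
$$|C|+|N(C)\cap A|\ge D':=(1-3\alpha)D.\tag{4}$$
Moreover, every piece has a neighbour in $A$. For the first kind, this holds because $G-(R\setminus H)$ is connected and $u\notin C$. For the second kind it follows from (R1).

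Form a hypergraph whose vertices are the pieces. For each $a\in A$, it has an edge consisting of the pieces adjacent to $a$. Give each of these edges weight $1/D'$. For each piece $C$, add weight $|C|/D'$ to one edge containing $C$. By (4) this is a fractional cover, and its total weight is at most $n/D'$.

Apply the definition of $\gamma_k$, and merge parts that use the same $a$; merging does not increase the cost. We obtain a set $X\subseteq A$ and a partition of the pieces into non-empty classes $P_x$, $x\in X$, such that $x$ is adjacent to every piece in $P_x$ and
$$\sum_{x\in X}(k-|P_x|)^+\le\gamma_kn/D'.\tag{5}$$
If there are no pieces, take $X=\emptyset$.

For each $C\in P_x$ choose an *entry* $y_C\in C\cap N(x)$. Let $Y$ be the set of entries that are free. Each $y\in Y$ has at least $n^{0.45}\ge kK$ neighbours in $R_1\setminus B$. By (d), every vertex has fewer than $K$ neighbours in $Y$. Hall's theorem therefore gives pairwise disjoint $k$-element sets $L_y\subseteq N(y)\cap(R_1\setminus B)$ for $y\in Y$.

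Put $I=F\cup Y\cup X$. Then $I$ avoids $R\cup H$, and $|I|\le|F|+2(c+z)\le n^{0.7}$.

**Step 5: assigning parents.** Set aside $R^*=(R_2\cap N[M])\setminus H$. By (R1) and (c), every vertex has at least $n^{0.45}$ neighbours in $R^*$.

The vertices of $H^+$ get no parent and are exempt from the rules below. Every other vertex of $G-R^*$ gets one neighbour as its parent.

- A vertex of $A$ gets a parent in $H_1$.
- An entry $y_C$ with $C\in P_x$ gets the parent $x$.
- Root each component of $G'$ at its entry if it is a piece, and at a vertex of $H$ otherwise. By (b), it has a spanning tree in which only the root and vertices of $M$ have children. This tree gives the parents of its non-root vertices.
- For $v\in F\cup Y$, the vertices of $L_v$ get the parent $v$. They lie in $R_1\cap N[M]$, by (a) when $v\in Y$. Every other vertex of $R_1\cap N[M]$ gets a parent in $M$.

All parents lie in $I\cup H^+$. Following parents from any vertex leads to $H^+$, so the parent map has no cycle.

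Now, for each $x\in X$, perform the following move $(k-|P_x|)^+$ times. Choose a vertex $v\in N(x)\setminus(R\cup H)$ that is not an entry, has not been moved before, and is not among the first $K$ iterated parents of $x$ in the current map. Change the parent of $v$ to $x$.

Such a vertex $v$ always exists. By (d) and (5), the number of excluded neighbours of $x$ outside $R$ is at most
$$|H|+2K+\gamma_kn/D'=\gamma_kn/D+o(\sqrt n)<(1-3\alpha)\delta,$$
and (R1) applies.

Entries and vertices of $R$ are never moved, and no vertex is moved twice. So at the end every vertex of $I$ has at least $k$ children, except possibly those $v\in F\cup Y$ for which $L_v$ meets $H^+$. There are at most $|H^+|$ such exceptions.

The moves may have created cycles in the parent map. Consider a cycle of the final map, and let $v\to x$ be its arc that was created last. At that moment the rest of the cycle led from $x$ to $v$. By the choice of $v$, the cycle has length greater than $K$. The cycles are vertex-disjoint and lie in $I$, so there are at most $n^{0.3}$ of them.

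**Step 6: completing the tree.** Erase one arc from each cycle. The remaining arcs form a spanning forest of $G-R^*$ with at most $3n^{0.3}$ components. As $G-R^*$ is connected, we can add at most $3n^{0.3}$ edges to obtain a spanning tree $T$ of $G-R^*$.

Let $E$ consist of $H^+$, the exceptions from Step 5, and the ends of the erased arcs and added edges. Then $|E|=O(n^{0.3})$. A vertex of $I\setminus E$ has a parent and at least $k$ children, so its degree in $T$ is at least $k+1$. A vertex of $T$ outside $I\cup E$ is a leaf.

Since $(k+1)|E|\le n^{0.45}$, we can greedily attach to each vertex of $E$ its own $k+1$ leaves from $R^*$. Attach each remaining vertex of $R^*$ to a neighbour in $M\subseteq I\cup E$. The result is a $[2,k]$-ST of $G$. ∎

## 6. Proofs of Theorems 1 and 2

**A construction.** The following graphs have a complete bipartite bottleneck, as in [2]; compare also Nenadov's example for star factors [10].

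Fix a hypergraph $\mathcal H$ on a set $Z$ with $\kappa=\kappa_k(\mathcal H)>0$, and an optimal fractional cover $x$ of weight $\rho^*$. For a large integer $d$, take $t=\lceil d/\kappa\rceil$ disjoint copies of $Z$. For each copy and each edge $e$, add $\lceil x_ed\rceil$ new vertices joined to all vertices of $e$ in that copy. Let $A$ be the set of all these new vertices. Finally, add a set $B$ of $d$ vertices joined completely to $A$.

This graph is connected, has minimum degree at least $d$, and has $\rho^*d^2/\kappa+O(d)$ vertices. We can reach any larger order by adding to $A$ vertices whose neighbourhood is $B$.

Suppose the graph has a $[2,k]$-ST, and root it in $B$. Every vertex in a copy of $Z$ has its parent in $A$. Grouping these vertices by parent gives an admissible partition of each copy. The parent of a part $P$ has at least $k$ children, so it has at least $(k-|P|)^+$ children in $B$. Hence $d-1\ge t\kappa\ge d$, a contradiction.

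Taking $\kappa/\rho^*$ arbitrarily close to $\gamma_k$, we obtain
$$f_k(n)\ge(1-o(1))\sqrt{\gamma_kn},\qquad g_k(n)\ge f_k(n)^2\ge(\gamma_k-o(1))n.\tag{6}$$

*Proof of Theorem 2.* The lower bound is in (6). Fix $\eta>0$ and suppose $\delta\ge(1+\eta)\sqrt{\gamma_kn}$. Then $\delta-\gamma_kn/\delta\ge\eta\sqrt n$, so Proposition 9 applies with $D=\delta$. ∎

*Proof of Theorem 1.* Fix $\eta>0$, and put $\varepsilon=\min\{\varepsilon_k,\sqrt{\eta/2}\}$. Let $n$ be large, and let $G$ be a connected graph of order $n$ with no $[2,k]$-ST and with $\pi_2\ge(\gamma_k+\eta)n$. Since $\pi_2<\delta n$ and $\gamma_k\ge k-1$, we have $\delta\ge k$.

Suppose $\delta>\varepsilon\sqrt n$. Take $u$ of degree $\delta$ and $D=\pi_2/\delta$. Then
$$\delta-\frac{\gamma_kn}D\ge\frac{\eta}{\gamma_k+\eta}\,\varepsilon\sqrt n,$$
contrary to Proposition 9.

So $\delta\le\varepsilon\sqrt n$, and Lemma 8 gives
$$\delta-1\le(k-1)r\le\frac{(k-1)n\delta}{\pi_2-\delta^2}\le\frac{k-1}{k-1+\eta/2}\,\delta .$$
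Thus $d:=\delta$ is bounded in terms of $k$ and $\eta$. By Theorem 5, $\pi_2\le d\Lambda=(d/m)n+O(1)$. Now
$$d/m\le k-1+1/m\le k-\tfrac12,$$
with equality throughout only for $d=2k-1$. In that case $m=2$, $j=1$ and $s=2k-1$, so $d\Lambda=(2k-1)\lfloor(n-2k-1)/2\rfloor$. This value is attained, by Theorem 5. Consequently, for every $\eta>0$ and all large $n$,
$$(2k-1)\left\lfloor\frac{n-2k-1}2\right\rfloor\le g_k(n)\le\max\left\{(\gamma_k+\eta)n,\ (2k-1)\left\lfloor\frac{n-2k-1}2\right\rfloor\right\}.$$

For $k\le4$, Theorem 3 gives $\gamma_k<k-\frac12$, and a small $\eta$ yields the exact formula. For $k\ge5$, it gives $\gamma_k\ge(4k-6)/3>k-\frac12$. Together with (6), this yields $g_k(n)=(\gamma_k+o(1))n$. ∎
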